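\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Universality in complex Wishart ensembles:\\
The case of an arbitrary covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N\times N$ complex Wishart matrices with $M$ degrees of freedom,
with no assumption on the covariance matrix or on $N/M$. To each point in
the bulk of the spectrum we attach an explicit number $\Lambda$, and to each
soft edge an explicit number $L$. The rescaled correlation functions are
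within $O(1/\Lambda)$ of those of the sine kernel, and within $O(L)$ of
those of the Airy kernel, with constants independent of the ensemble. The
order $1/\Lambda$ is exact. For $M\geq N$ the conditions $\Lambda\to\infty$
and $L\to0$ are also necessary for universality. For the largest eigenvalue
we prove a bound of Berry--Esseen type, and we determine exactly which
sequences of covariance matrices give the Tracy--Widom law as $M\to\infty$.
\end{abstract}

\section{Introduction}
Let $X$ be an $M\times N$ matrix of independent standard complex Gaussian
variables, and let $\Sigma$ be a positive definite matrix with eigenvalues
$a_1\geq\dots\geq a_N>0$. We put $b_j=1/a_j$ and
\[
W=\Sigma^{\frac12}X^{\dag}X\Sigma^{\frac12},
\]
so that $W/M$ is the sample covariance matrix. Let $\cR_m$ be the $m$-point
correlation function of the $\min(M,N)$ positive eigenvalues of $W$,
extended by $0$ outside $(0,\infty)^m$. The global shape of the spectrum is
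described by the function
\begin{equation}\label{eq:g}
g(z)=\frac Mz+\sum_{j=1}^N\frac1{b_j-z}.
\end{equation}
We call $x>0$ a \emph{bulk point} if $x=g(\zeta)$ for some $\zeta$ with
$\im\zeta>0$. This $\zeta$ is unique (Lemma \ref{le:factor}), and we write
\begin{equation}\label{eq:Lambda}
\eta=\im\zeta,\qquad \rho=\rho(x)=\frac\eta\pi,\qquad
\Lambda=\Lambda(x)=\eta^2|g'(\zeta)|.
\end{equation}
We call $x$ an \emph{edge point} if $x=g(\zeta)$ for a real $\zeta$ with
$g'(\zeta)=0\neq g''(\zeta)$. By \cite{SC}, $\rho$ is the Marchenko--Pastur
approximation to $\cR_1$, and the edge points are the positive end points of
its support.

Mo \cite{Mo1,Mo2} considered matrices $\Sigma$ with two fixed eigenvalues,
each of multiplicity proportional to $N$, when $N/M$ has a limit in $(0,1)$.
The main theorem of \cite{Mo1} (Theorem 3 there) states that the local
limits of $\cR_m$ in the bulk and at the edges are the determinants of
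\[
K_{\sin}(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)},\qquad
K_{\Ai}(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\]
Both parts have since been extended. Shcherbyna \cite{Sh} obtained the sine
kernel at a fixed point of the limiting bulk, for the same range of $N/M$,
when the spectral measure of $\Sigma$ has a compactly supported limit.
Building on \cite{BBP}, El Karoui \cite{EK2} proved the Tracy--Widom law for
the largest eigenvalue, with error $O(N^{-1/3})$, when $M/N\geq1$ is
bounded, the $a_j$ stay in a compact subset of $(0,\infty)$ and
$\limsup a_1\zeta<1$. Onatski \cite{On} treated $N>M$. Hachem, Hardy and
Najim \cite{HHN1,HHN2} treated all \emph{regular} edges and cusps, namely
those at which $\zeta$ stays away from the $b_j$. Under regularity
conditions of this kind, edge universality is also known for non-Gaussian
entries \cite{BPZ,LS,KY}. For the additive analogue of our model, the GUE
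with an external source, sufficient conditions on the source are given in
\cite{CNV,NV}, and a bulk error $O(N^{-1/2})$ in \cite[Theorem 2.13]{GR}.

In this paper we remove the hypotheses on $\Sigma$ and $N/M$, and we find
conditions that are necessary as well as sufficient. Whenever we speak of a
sequence of ensembles, all of $M$, $N$, $\Sigma$ and $x$ may vary. The index
of the sequence is suppressed.

\begin{theorem}\label{thm:bulk}
Let $x$ be a bulk point.
\begin{enumerate}
\item For each $m\geq1$ and $R>0$ there is a constant $C$, depending only on
$m$ and $R$, such that if $\Lambda\geq C$ and $u_1,\dots,u_m\in[-R,R]$, then
\[
\Big|\rho^{-m}\cR_m\Big(x+\frac{u_1}\rho,\dots,x+\frac{u_m}\rho\Big)
-\det\big(K_{\sin}(u_i,u_j)\big)_{i,j=1}^m\Big|\leq\frac C\Lambda .
\]
\item If $\Lambda$ exceeds an absolute constant, then
\[
\sup_{|u|\leq1}\big|\rho^{-1}\cR_1(x+u/\rho)-1\big|\geq\frac1{3\Lambda}.
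\]
\item Take a sequence of ensembles with $M\geq N$. If there are numbers
$\varrho>0$ such that $\varrho^{-1}\cR_1(x+u/\varrho)\to1$ locally uniformly
in $u\in\R$, then $\Lambda\to\infty$.
\end{enumerate}
\end{theorem}

For $M\geq N$, then, the sine kernel appears at a bulk point if and only if
$\Lambda\to\infty$, and flatness of the one-point function already implies
universality of all the others. The condition can be checked from the
density alone.

\begin{corollary}\label{cor:density}
At every bulk point,
\begin{equation}\label{eq:lowerLambda}
\Lambda\geq\frac{2(\pi x\rho)^4}{MN(\sqrt M+\sqrt N)^2}.
\end{equation}
Suppose that $N\to\infty$ and that $N/M$ has a limit in
$(0,\infty)\setminus\{1\}$. Then the sine kernel limit holds wherever
$x\rho(x)/N^{3/4}\to\infty$, for arbitrary $\Sigma$. If
$\log(a_1/a_N)=o(N^{1/4})$, it holds uniformly over all bulk points outside
a set of $\rho(x)dx$-measure $o(N)$.
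\end{corollary}

At the bulk points considered in \cite{Mo1,Sh}, $x\rho(x)$ is of order $N$,
so the error is $O(N^{-1})$.

At an edge point, let $\sigma$ be the real cube root of $g''(\zeta)/2$. It
is positive at a right edge and negative at a left edge. For $1\leq j\leq N$
put
\[
\alpha_0=\frac1{\sigma\zeta},\qquad
\alpha_j=\frac1{\sigma(b_j-\zeta)},\qquad
\tau_j=\alpha_j^2(\alpha_j+\alpha_0).
\]
With sums over $j$ always starting at $j=1$, define
\begin{equation}\label{eq:L}
\kappa=\sum_j\tau_j\alpha_j,\qquad
L=\alpha_0^2+\kappa^2+\sum_j|\tau_j|\alpha_j^2 .
\end{equation}

\begin{theorem}\label{thm:edge}
Let $x$ be an edge point.
\begin{enumerate}
\item For each $m\geq1$ and $R>0$ there is a constant $C$, depending only on
$m$ and $R$, such that if $L\leq1/C$ and $u_1,\dots,u_m\in[-R,R]$, then
\[
\Big||\sigma|^m\cR_m(x+\sigma u_1,\dots,x+\sigma u_m)
-\det\big(K_{\Ai}(u_i,u_j)\big)_{i,j=1}^m\Big|\leq CL .
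\]
\item Take a sequence of ensembles with $M\geq N$. Suppose there are real
numbers $\varrho\neq0$ such that, for $m=1,2,3$ and locally uniformly,
\[
|\varrho|^{-m}\cR_m(x+u_1/\varrho,\dots,x+u_m/\varrho)\to
\det\big(K_{\Ai}(u_i,u_j)\big)_{i,j=1}^m .
\]
Then $L\to0$.
\end{enumerate}
\end{theorem}

At the edges considered in \cite{Mo1,HHN1}, all of
$\alpha_0,\dots,\alpha_N$ are $O(N^{-1/3})$, so that $L=O(N^{-2/3})$.

The function $g$ is strictly convex on $(0,b_1)$ and has one critical point
there. This gives the rightmost edge. Let $TW(s)$ be the Tracy--Widom
distribution function $\det(I-K_{\Ai})_{L^2(s,\infty)}$ of \cite{TW}.

\begin{theorem}\label{thm:TW}
Let $y_1$ be the largest eigenvalue of $W$, and let $x,\sigma,\alpha_j,L$
belong to the critical point $\zeta\in(0,b_1)$.
\begin{enumerate}
\item For each $s_0\in\R$ there is a constant $C$, depending only on $s_0$,
such that for all $M$, $N$, $\Sigma$ and $s\geq s_0$,
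\[
|\mathbb P(y_1\leq x+\sigma s)-TW(s)|\leq CLe^{-s}
\leq3C\max(\alpha_1^2,M^{-2/3})e^{-s}.
\]
\item Take a sequence of ensembles with $M\to\infty$. There are $A\in\R$ and
$B>0$, varying with the ensemble, such that $(y_1-A)/B$ converges in law to
$TW$ if and only if
\begin{equation}\label{eq:Feller}
\alpha_1^3=\frac{(b_1-\zeta)^{-3}}{M\zeta^{-3}+\sum_j(b_j-\zeta)^{-3}}
\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{theorem}

Like Feller's condition in the central limit theorem, (\ref{eq:Feller}) says
that no single term carries a positive fraction of a sum. Under the
hypotheses of \cite{EK2} the error is $O(N^{-2/3})$, the rate found in
\cite{EK1} for $\Sigma=I$. If $a_1$ has multiplicity $k$, the error is
$O(\min(k,M)^{-2/3})$, whatever the other eigenvalues of $\Sigma$ are.

The proofs use the double contour integral of \cite{BBP} in place of the
Riemann--Hilbert analysis of \cite{Mo1}. As in \cite{Jo,Sh}, the sine kernel
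arises as a residue when the contours cross, and as in \cite{Sh} we start
from a circle for one of them. The difficulty is to obtain estimates that do
not depend on $\Sigma$. We write the derivative of the phase as an explicit
factor times a Stieltjes transform; related algebra is used at the rightmost
edge in \cite{EK2}. This gives a second curve, depending only on $\zeta$,
along which the real part of the phase is monotone for every $\Sigma$. We
then displace both curves along the gradient, a familiar device in the
method of stationary phase, and bound the gain by a Harnack inequality. The
outcome, Proposition \ref{pro:contours}, needs no large parameter. For this
reason it also gives the compactness needed for the converse statements.

Throughout, $c$ and $C$ are positive constants which may change from line to
line, and $A\asymp B$ means $cB\leq A\leq CB$. They are absolute in Section
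\ref{se:geo}, and depend only on $m$ and $R$ in Section \ref{se:descent}.

\section{The correlation kernel}
Let
\[
\Phi_x(z)=e^{xz}z^{-M}\prod_{j=1}^N(z-b_j),\qquad\text{so that}\qquad
\frac{\Phi_x'}{\Phi_x}=x-g .
\]
The following formula is due to \cite{BBP} for $M\geq N$ and to \cite{On}
for $M<N$. See also \cite[Section 4]{HHN1}.

\begin{proposition}\label{pro:kernel}
For $x_1,\dots,x_m>0$ we have $\cR_m(x_1,\dots,x_m)=\det(K(x_i,x_j))$, where
\[
K(x_1,x_2)=\frac1{(2\pi i)^2}\oint dz\oint dw\,
\frac{\Phi_{x_2}(w)}{\Phi_{x_1}(z)}\frac1{w-z}.
\]
The $z$-contour encloses all the $b_j$ and the $w$-contour encloses $0$.
Both are counterclockwise, and each lies outside the other.
\end{proposition}

\section{A Stieltjes transform and the choice of contours}\label{se:geo}
Fix a bulk or edge point $x=g(\zeta)$, and put $\eta=\im\zeta\geq0$. Let
$f=\log\Phi_x$ in the upper half plane $\C^+$. We write
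$\re f=\log|\Phi_x|$ on all of $\C$.

\subsection{Factorization of the phase function}
\begin{lemma}\label{le:factor}
Let $p_j=b_j/|b_j-\zeta|^2$ and $G(z)=\sum_jp_j/(z-b_j)$. Then
\begin{gather}
f'(z)=x-g(z)=\frac{(z-\zeta)(z-\overline\zeta)}z\,G(z),\label{eq:factor}\\
x=\sum_jp_j,\qquad M=\sum_j\frac{|\zeta|^2}{|b_j-\zeta|^2}.\label{eq:sums}
\end{gather}
For $z\in\C^+$ we have $\im G(z)<0$, $\im(zG(z))<0$ and
\begin{equation}\label{eq:Harnack}
|G'(z)|\leq\frac{|G(z)|}{\im z}.
\end{equation}
If $\frac12\leq\arg z\leq\pi$, then
\begin{equation}\label{eq:sector}
|G(z)|\asymp\sum_j\frac{p_j}{|z|+b_j}.
\end{equation}
\end{lemma}
\begin{proof}
The rational function $z(x-g(z))/((z-\zeta)(z-\overline\zeta))$ vanishes at
infinity and has the same principal parts as $G$. This proves
(\ref{eq:factor}). Letting $z\to\infty$ and $z\to0$ gives (\ref{eq:sums}).
The next three claims follow from
\begin{equation}\label{eq:imG}
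\im G=-\im z\sum_j\frac{p_j}{|z-b_j|^2},\qquad
\im(zG)=-\im z\sum_j\frac{p_jb_j}{|z-b_j|^2}.
\end{equation}
In (\ref{eq:sector}), every $z-b_j$ has argument in $[\frac12,\pi]$. Hence
$|G(z)|\asymp\sum p_j/|z-b_j|$, and also $|z-b_j|\asymp|z|+b_j$.
\end{proof}

At a bulk point, (\ref{eq:factor}) gives
\begin{equation}\label{eq:LG}
\Lambda=2\eta^3|G(\zeta)|/|\zeta|.
\end{equation}
We measure the variation of the phase at distance $d>0$ from $\zeta$ by
\[
\Psi(d)=\frac{d^2(d+\eta)}{d+|\zeta|}\,|G(\zeta+id)|.
\]

\begin{lemma}\label{le:Psi}
We have $\Psi(d)\leq xd$, and for $t\geq1$,
\begin{equation}\label{eq:doubling}
t\Psi(d)\leq\frac{t^2(d+|\zeta|)}{td+|\zeta|}\Psi(d)\leq\Psi(td)
\leq t^4\Psi(d).
\end{equation}
At a bulk point, for all $t>0$,
\begin{equation}\label{eq:Psibulk}
\Psi(t\eta)\geq\frac\Lambda2\,\frac{t^2}{1+t},\qquad \Psi(\eta)\leq2\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
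The first claim follows from $|G(z)|\leq x/\im z$. By (\ref{eq:Harnack}),
$(d+\eta)|G(\zeta+id)|$ is nondecreasing in $d$ and $|G(\zeta+id)|/(d+\eta)$
is nonincreasing. This gives (\ref{eq:doubling}). Together with
(\ref{eq:LG}) and $\eta\leq|\zeta|$, it also gives (\ref{eq:Psibulk}).
\end{proof}

\subsection{Geometry of the contours}
In the closed upper half plane we use the coordinates
$z=|\zeta|e^{s+i\phi}$, $0\leq\phi\leq\pi$. Let $\theta=\arg\zeta$ and
$d(z)=\min(|z-\zeta|,|z-\overline\zeta|)$.

\begin{proposition}\label{pro:contours}
There are curves $\Gamma^+$ and $\Theta^+$ through $\zeta$ with the
following properties.
\begin{enumerate}
\item[(a)] $\re f(z)-\re f(\zeta)\geq c\Psi(d(z))$ on $\Gamma^+$, and
$\re f(w)-\re f(\zeta)\leq-c\Psi(d(w))$ on $\Theta^+$.
\item[(b)] In the coordinates $(s,\phi)$, $\Gamma^+$ is a graph over
$s\in\R$ with Lipschitz constant $\frac23$, and $\Theta^+$ is a graph over
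$\phi\in[0,\pi]$ with Lipschitz constant $\frac1{100}$. Moreover
$\Gamma^+\setminus\{\zeta\}\subset\C^+$, and $\im z\geq c\,d(z)$ on the part
of $\Gamma^+$ where $|z|\geq|\zeta|/2$. As $z\to\infty$ on $\Gamma^+$,
$\arg z$ has a limit less than $\pi/2$.
\item[(c)] On either curve, the arc from $\zeta$ to $z$ has length at most
$Cd(z)$. For $z\in\Gamma^+$ and $w\in\Theta^+$ we have
$|z-w|\geq c(d(z)+d(w))$.
\item[(d)] If $\eta>0$, the two halves of either curve leave $\zeta$ in
directions which are opposite up to an angle $\frac1{50}$. If $\eta=0$ and
$0<d(z)\leq c|\zeta|$, then $\arg(z-\zeta)$ is within $\frac1{50}$ of
$\pi/6$ on one half of $\Gamma^+$, of $5\pi/6$ on the other half, and of
$\pi/2$ on $\Theta^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
After multiplying $\Sigma$ by a constant we may assume $|\zeta|=1$.

\emph{Step 1: two monotone curves.} Let $q(s)=s/\sinh s$, and let $\Gamma_0$
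be the curve $z(s)=e^{s+i\phi(s)}$, $s\in\R$, defined by
\[
\cos\phi(s)=q(s)\cos\theta .
\]
Then $\sin\phi\geq\sqrt{1-q^2}\geq c\min(1,|s|)$, and $\sin\phi\geq\frac12$
for $|s|\geq1$. Since $|s\cosh s-\sinh s|\leq s^2|\sinh s|/3$ and
$\sinh^2s-s^2\geq s^4/3$,
\[
|\phi'|\leq\frac{|q'|}{\sqrt{1-q^2}}\leq\frac1{\sqrt3}.
\]
The function $\phi$ is smooth if $0<\theta<\pi$. Otherwise it has a corner
at $s=0$, with slopes $\pm1/\sqrt3$.

Put $P(z)=z-z^{-1}-2\cos\theta\log z$. Then (\ref{eq:factor}) reads
$f'(z)=P'(z)\,zG(z)$. On $\Gamma_0$ we have
$\re P=2(\sinh s\cos\phi-s\cos\theta)=0$. Hence for $s\neq0$,
\[
\frac d{ds}P(z(s))=2\big(\cosh(s+i\phi)-\cos\theta\big)(1+i\phi')=ik(s)
\]
with $k$ real. Dividing by $1+i\phi'$ and taking imaginary parts gives
$k=2(1+\phi'^2)\sinh s\sin\phi$. By Lemma \ref{le:factor},
$\frac d{ds}\re f(z(s))=-k\im(zG)$ has the sign of $s$. Therefore
$\re f\geq\re f(\zeta)$ on $\Gamma_0$.

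On a circle centred at $0$,
\begin{equation}\label{eq:circle}
\frac\partial{\partial\phi}\re f(w)
=\im w\Big(\sum_j\frac{b_j}{|w-b_j|^2}-x\Big).
\end{equation}
The bracket decreases in $\phi$, so $\re f$ is unimodal in
$\phi\in[0,\pi]$. On the unit circle the bracket vanishes at $\zeta$, by
(\ref{eq:sums}). Therefore $\re f\leq\re f(\zeta)$ on the arc
\[
\Theta_0=\{e^{i\phi}:\ \theta/2\leq\phi\leq(\pi+\theta)/2\}.
\]

\emph{Step 2: the size of the gradient.} Let $r(z)=\min(|z-\zeta|,\im z)$.
We claim that
\begin{equation}\label{eq:gradient}
r(z)|f'(z)|\geq c\Psi(d(z)),\qquad z\in\Gamma_0\cup\Theta_0 .
\end{equation}
Write $d=d(z)$. Since $|z-\overline\zeta|\geq\max(d,\eta)$, by
(\ref{eq:factor}) it suffices to show that
\begin{equation}\label{eq:two}
\frac{r(z)}{|z|}\geq\frac{cd}{1+d},\qquad |G(z)|\geq c|G(\zeta+id)|.
\end{equation}
Suppose first that $z\in\Theta_0$, or that $z=z(s)$ with $s\geq-1$. Then
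$\im z\geq cd$. On $\Theta_0$ this holds because
$\min(\phi,\pi-\phi)\geq|\phi-\theta|$, and on $\Gamma_0$ it follows from
the bounds on $\sin\phi$ and $\phi'$. This gives the first inequality in
(\ref{eq:two}). The second follows by integrating (\ref{eq:Harnack}) along
the segment from $z$ to $\zeta+id$. If instead $z=z(s)$ with $s\leq-1$, then
$d\asymp1$ and $r(z)\geq|z|/2$. In this case (\ref{eq:sector}) and
(\ref{eq:Harnack}) give $|G(z)|\geq c|G(i)|\geq c|G(\zeta+id)|$.

\emph{Step 3: displacement.} On $\C^+\setminus\{\zeta\}$ we have
$|f''/f'|\leq4/r$, by (\ref{eq:factor}) and (\ref{eq:Harnack}). So the
vector field
\[
V=r\,\overline{f'}/|f'|,
\]
extended by $0$ to $\R\cup\{\zeta\}$, has Lipschitz constant $5$. Let
$\epsilon=10^{-3}$. For $|h|\leq\epsilon r(z)$ we have
$|f'(z+h)/f'(z)-1|\leq\frac12$, and hence
\begin{equation}\label{eq:gain}
\pm\re\big(f(z\pm\epsilon V(z))-f(z)\big)\geq\frac\epsilon2\,r(z)|f'(z)|.
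\end{equation}
Let $\Gamma^+$ be the image of $\Gamma_0$ under $z\mapsto z+\epsilon V(z)$,
and let $\Theta_1$ be the image of $\Theta_0$ under
$w\mapsto w-\epsilon V(w)$. These maps change $d(z)$ and $\im z$ by factors
in $[1-\epsilon,1+\epsilon]$, and $\arg(z-\zeta)$ by at most
$\arcsin\epsilon$. Thus (d) holds. Property (a) holds on $\Gamma^+$ and
$\Theta_1$ by Step 1, (\ref{eq:gradient}), (\ref{eq:gain}) and
(\ref{eq:doubling}).

In the coordinate $\log z$ the displacement is $\log(1\pm\epsilon V(z)/z)$,
which has Lipschitz constant at most $7\epsilon$. So $\Gamma^+$ and
$\Theta_1$ are graphs with the constants in (b). At infinity $f'\to x>0$ and
$\phi(s)\to\pi/2$, so $\Gamma^+$ has the asymptotic direction $i+\epsilon$.

\emph{Step 4: completing $\Theta_1$.} Let $w_1$ be the end point of
$\Theta_1$ that comes from $e^{i\theta/2}$. If $\theta>0$, join $w_1$ to the
positive real axis along the circle $|w|=|w_1|$. By the Lipschitz bounds,
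this circle meets $\Gamma_0$ at a point of larger argument than $w_1$. At
that point $\re f\geq\re f(\zeta)>\re f(w_1)$. Unimodality now gives
$\re f\leq\re f(w_1)$ on the added arc. As $d(w)\leq Cd(w_1)$ on this arc,
(a) holds there too. If $\theta<\pi$, join the other end point to the
negative real axis in the same way. The resulting curve is $\Theta^+$, and
(b) holds.

Finally, (c) follows from (b). The curves lie in the cones
$|\phi-\theta|\leq\frac23|s|$ and $|s|\leq\frac1{100}|\phi-\theta|$, and the
exponential map is bi-Lipschitz on $[-1,1]\times[0,\pi]$. For the points of
$\Gamma^+$ with $|s|\geq1$, the length of the arc, $d(z)$ and $|z-w|$ are
all of order $1+|z|$.
\end{proof}

Let $\Gamma$ run from infinity to $0$ along $\Gamma^+$, and back along the
complex conjugate curve. Let $\Theta$ be the union of $\Theta^+$ and its
conjugate, oriented counterclockwise. If $z\in\Gamma$ and $w\in\Theta$ are
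in opposite half planes, then $|z-w|\geq|z-\overline w|$ and
$|z-w|\geq2\eta-d(z)-d(w)$. So in this case
\begin{equation}\label{eq:opposite}
|z-w|\geq c(d(z)+d(w)+\eta).
\end{equation}

\subsection{The rescaled kernel}
Let $\ell>0$. If $\eta=0$ we also allow $\ell<0$. Put
\[
E(z)=\frac{\Phi_x(\re\zeta+\ell z)}{|\Phi_x(\zeta)|},\qquad
K^\ell(u,v)=\frac{e^{(u-v)\re\zeta/\ell}}{|\ell|}
K\Big(x+\frac u\ell,x+\frac v\ell\Big).
\]
The exponential factor cancels in determinants, so the determinants of
$K^\ell$ are the rescaled correlation functions. By (\ref{eq:factor}),
\begin{equation}\label{eq:S}
\frac{E'(z)}{E(z)}=\Big(z^2+\frac{\eta^2}{\ell^2}\Big)S(z),\qquad
S(z)=\frac{\ell^3G(\re\zeta+\ell z)}{\re\zeta+\ell z}.
\end{equation}
Let $\Gamma_\ell$ and $\Theta_\ell$ be the contours in the rescaled
variable.

\begin{lemma}\label{le:rescaled}
If $x+u/\ell$ and $x+v/\ell$ are positive, then
\begin{equation}\label{eq:Kl}
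K^\ell(u,v)=\frac{\sin(\eta(u-v)/\ell)}{\pi(u-v)}
+\frac{\operatorname{sgn}\ell}{(2\pi i)^2}
\int_{\Gamma_\ell}dz\int_{\Theta_\ell}dw\,
\frac{E(w)}{E(z)}\frac{e^{vw-uz}}{w-z}.
\end{equation}
For $\ell>0$ we have $(\partial_u+\partial_v)K^\ell(u,v)=H(u)J(v)$, where
\begin{equation}\label{eq:HJ}
H(u)=\frac1{2\pi i}\int_{\Gamma_\ell}\frac{e^{-uz}}{E(z)}dz,\qquad
J(v)=\frac1{2\pi i}\int_{\Theta_\ell}e^{vw}E(w)dw.
\end{equation}
\end{lemma}
\begin{proof}
The function $U(z)=\operatorname{Res}_{w=0}\Phi_{x_2}(w)/(w-z)$ is a
polynomial in $1/z$ of degree at most $M$. So $U/\Phi_{x_1}$ has poles only
at the $b_j$, and it decays exponentially in closed sectors of the right
half plane. By Proposition \ref{pro:kernel} and (b),
$K(x_1,x_2)=\frac1{2\pi i}\int_\Gamma U/\Phi_{x_1}\,dz$.

Now $\frac1{2\pi i}\int_\Theta\Phi_{x_2}(w)(w-z)^{-1}dw$ equals $U(z)$
outside $\Theta$ and $U(z)+\Phi_{x_2}(z)$ inside. The part of $\Gamma$
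inside $\Theta$ runs from $\zeta$ to $\overline\zeta$. Hence $K(x_1,x_2)$ is
the double integral over $\Gamma\times\Theta$, which converges absolutely by
(c), plus $\frac1{2\pi i}\int_{\overline\zeta}^\zeta e^{(x_2-x_1)z}dz$.
Rescaling gives (\ref{eq:Kl}), and differentiation gives the last claim.
\end{proof}

\section{Steepest descent analysis}\label{se:descent}
We use two consequences of (c). The part of either contour where $d\leq t$
has length at most $Ct$. Also, once an arc leaving $\zeta$ has reached
$d=t$, it stays in the region $d\geq ct$.

\subsection{The bulk}
\begin{proof}[Proof of Theorem \ref{thm:bulk}, parts 1 and 2]
Take $\ell=\eta$, so that the contours cross at $\pm i$. Let
$|u|,|v|\leq\pi R$, and let $\Lambda$ be large in terms of $R$. Lemma
\ref{le:rescaled} applies because $x\eta\geq\Psi(\eta)\geq\Lambda/4$. For
part 1 it suffices to show that the double integral in (\ref{eq:Kl}) is
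$O(1/\Lambda)$.

By (a) and (\ref{eq:Psibulk}), at distance $t$ from $\{i,-i\}$ the
integrands in (\ref{eq:HJ}) are bounded by
\begin{equation}\label{eq:bulkbound}
C\exp\big(-c\Lambda t^2/(1+t)\big).
\end{equation}
Their absolute values therefore have integrals $O(\Lambda^{-1/2})$. By
(\ref{eq:opposite}), the pairs $z,w$ in opposite half planes contribute
$O(1/\Lambda)$. By symmetry it remains to consider $z,w$ in the upper half
plane.

Let $F=\log(E/E(i))$. By (\ref{eq:S}) and (\ref{eq:Harnack}),
$F'(z)=(z-i)A(z)$, where $|A(i)|=\Lambda$ and $|A'/A|\leq3/\im z$. Hence
\begin{equation}\label{eq:Taylor}
F(z)=\tfrac12A(i)(z-i)^2+O(\Lambda|z-i|^3),\qquad|z-i|\leq\tfrac12 .
\end{equation}
Cut each of the four arcs leaving $i$ where it first reaches a small fixed
distance from $i$. The error is $O(e^{-c\Lambda})$. By (a),
(\ref{eq:Psibulk}) and (\ref{eq:Taylor}), the remaining arcs lie in the four
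sectors
\[
\pm\re\big(A(i)(z-i)^2\big)\geq c\Lambda|z-i|^2,
\]
with the upper sign for $\Gamma_\ell$. By (d), each sector contains one arc.
With $t=|z-i|+|w-i|$, the integrand on these arcs is
\[
e^{i(v-u)}\frac{e^{A(i)((w-i)^2-(z-i)^2)/2}}{w-z}
+O\big((1+\Lambda t^2)e^{-c\Lambda t^2}\big).
\]
The second term has integral $O(1/\Lambda)$. In the first term we replace
each arc by the ray that bisects its sector. By Cauchy's theorem this costs
$O(e^{-c\Lambda})$. The resulting integral over two straight lines converges
absolutely. It is zero, because its integrand is odd in $(z-i,w-i)$. This
proves part 1.

The same steps show that the upper half of the integral defining $H$ is
$\pm e^{-iu}E(i)^{-1}\sqrt{2\pi/A(i)}+O(1/\Lambda)$. The lower half is minus
its complex conjugate. The function $J$ is treated in the same way. So there
are real constants $\omega_1,\omega_2$ such that, for $|u|\leq\pi$,
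\[
H(u)J(u)=\frac2{\pi\Lambda}\cos(u+\omega_1)\cos(u+\omega_2)
+O(\Lambda^{-3/2}).
\]
By Lemma \ref{le:rescaled}, $\rho^{-1}\cR_1(x+u/\eta)=\pi K^\eta(u,u)$ is
then the sum of an affine function of $u$ and
\[
\frac1{2\Lambda}\sin(2u+\omega_1+\omega_2)+O(\Lambda^{-3/2}).
\]
The sine takes the values $\pm1$ alternately at three points of
$[-\pi,\pi]$. Its uniform distance from every affine function is therefore
at least $1$. This proves part 2.
\end{proof}

For $\Sigma=I$, this oscillating correction to the density is known
\cite{GFF}.

\begin{proof}[Proof of Corollary \ref{cor:density}]
By (\ref{eq:sums}), the vector $(\zeta/(b_j-\zeta))_j$ has norm $\sqrt M$.
Adding $(1,\dots,1)$, we see that the norm of $(b_j/(b_j-\zeta))_j$ lies
between $|\sqrt M-\sqrt N|$ and $\sqrt M+\sqrt N$. Since $x=\sum p_j$, this
gives
\begin{equation}\label{eq:range}
a_N(\sqrt M-\sqrt N)^2\leq x\leq a_1(\sqrt M+\sqrt N)^2,
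\end{equation}
and, by the Cauchy--Schwarz inequality,
$x|\zeta|\leq\sqrt M(\sqrt M+\sqrt N)$. By (\ref{eq:imG}),
$|\zeta G(\zeta)|\geq\eta\sum p_j^2\geq\eta x^2/N$. So (\ref{eq:LG}) gives
$\Lambda\geq2(x\eta)^4/(Nx^2|\zeta|^2)$, and (\ref{eq:lowerLambda}) follows.

Now let $N/M$ converge as in the statement, and allow $C$ to depend on the
limit. Where $\Lambda\leq T$ we have $\rho(x)\leq CT^{1/4}N^{3/4}/x$. By
(\ref{eq:range}), this set has $\rho(x)dx$-measure at most
$CT^{1/4}N^{3/4}(1+\log(a_1/a_N))$. Let $T\to\infty$ slowly enough and apply
Theorem \ref{thm:bulk}.
\end{proof}

\subsection{The edges}\label{se:edge}
Let $\mathcal C$ be the boundary of the region
$\{|\arg z|\leq\pi/4,\ \re z\geq\frac12\}$. With both $\mathcal C$ and
$-\mathcal C$ oriented upwards, we have the standard formula
\begin{equation}\label{eq:Airy}
K_{\Ai}(u,v)=\frac1{(2\pi i)^2}\int_{\mathcal C}dz\int_{-\mathcal C}dw\,
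\frac{e^{z^3/3-uz-w^3/3+vw}}{z-w}.
\end{equation}
Let $K_1(u,v)$ be the same integral with the extra factor $(z^4-w^4)/4$. The
substitution $(z,w)\mapsto(-w,-z)$ shows that $K_1(u,v)=-K_1(v,u)$.
Transposing the matrix, we find that
\begin{equation}\label{eq:even}
\det\big((K_{\Ai}+\mu K_1)(u_i,u_j)\big)_{i,j=1}^m
\quad\text{is an even function of }\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:edge}, part 1]
Take $\ell=1/\sigma$. The equations $g'(\zeta)=0$ and $g''(\zeta)=2\sigma^3$
give
\begin{equation}\label{eq:alphas}
\sum_j\alpha_j^2=M\alpha_0^2,\qquad
\sum_j\tau_j=M\alpha_0^3+\sum_j\alpha_j^3=1.
\end{equation}
Also $\tau_j=b_j/(\sigma^3\zeta(b_j-\zeta)^3)$. So $F=\log(E/E(0))$
satisfies $F'=z^2S$ with
\begin{equation}\label{eq:Sedge}
S(z)=-\frac1{1+\alpha_0z}\sum_j\frac{\tau_j}{1-\alpha_jz}.
\end{equation}
Let $\mu=\kappa-\alpha_0$, so that $\mu^2\leq2L$. Let $T=L^{-1/8}$, and let
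$L$ be small in terms of $R$. In the double cone $|\im z|\geq|z|/4$ we have
$|1-\alpha z|\geq\frac14$ for all real $\alpha$. Expanding each fraction to
second order gives, in this cone and for $|z|\leq T$,
\begin{equation}\label{eq:Fedge}
S(z)=-1-\mu z+O(L|z|^2),\qquad
F(z)=-\frac{z^3}3-\frac{\mu z^4}4+O(L|z|^5).
\end{equation}
The terms $\mu z^4$ and $L|z|^5$ are bounded there. So for $z,w$ in this
region,
\begin{equation}\label{eq:ratio}
\frac{E(w)}{E(z)}=e^{z^3/3-w^3/3}
\Big(1+\frac\mu4(z^4-w^4)+O\big(L(1+|z|+|w|)^8\big)\Big).
\end{equation}
We have $\Psi(t/|\sigma|)\asymp t|F'(it)|$. Hence (\ref{eq:Fedge}) and
(\ref{eq:doubling}) give
\begin{equation}\label{eq:Psiedge}
\Psi(t/|\sigma|)\geq c\min(t^3,T^2t),\qquad t>0.
\end{equation}
In particular $x\geq cT^2|\sigma|$ by Lemma \ref{le:Psi}, so Lemma
\ref{le:rescaled} applies for $|u|,|v|\leq R$.

Four arcs of $\Gamma_\ell$ and two arcs of $\Theta_\ell$ meet at $0$. Cut
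each where it first reaches $|z|=T$. By (a) and (\ref{eq:Psiedge}), the
error in (\ref{eq:Kl}) is $O(e^{-cT^3})$. Since
$T/|\sigma|=T|\alpha_0\zeta|\leq L^{3/8}|\zeta|$, property (d) applies to
the remaining arcs, and they lie in the double cone. By (a),
(\ref{eq:Fedge}) and (\ref{eq:Psiedge}), we have $\re z^3\leq-c|z|^3$ on the
$z$-arcs and $\re w^3\geq c|w|^3$ on the $w$-arcs. So the error term in
(\ref{eq:ratio}) contributes $O(L)$.

In the other two terms we deform the arcs within these sectors, at a cost
$O(e^{-cT^3})$. The two $z$-arcs with directions near $\pm5\pi/6$ lie in the
same sector, the one around the negative axis. One enters $0$ and the other
leaves it, so they cancel. The other $z$-arcs become $\mathcal C$, and the
$w$-arcs become $-\mathcal C$.

It remains to check the orientations. If $\zeta<0$, then $\sigma<0$, because
$\sum\tau_j=1$. The orientations of the $z$- and $w$-contours are (down, up)
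if $\zeta,\sigma>0$, (down, down) if $\sigma<0<\zeta$, and (up, up) if
$\zeta,\sigma<0$. With the factor $\operatorname{sgn}\ell$, each case gives
the sign in (\ref{eq:Airy}). Therefore
\begin{equation}\label{eq:expansion}
K^\ell(u,v)=K_{\Ai}(u,v)+\mu K_1(u,v)+O(L).
\end{equation}
The result follows from (\ref{eq:even}) and $\mu^2\leq2L$.
\end{proof}

\section{Necessity of the conditions}
We prove part 3 of Theorem \ref{thm:bulk} and part 2 of Theorem
\ref{thm:edge} together. In the bulk case we suppose, for a contradiction,
that $\Lambda$ is bounded along a subsequence. In the edge case it suffices
to show that each subsequence has a further subsequence on which $L\to0$. We
may therefore pass to subsequences freely. In this section constants may
depend on the sequence.

\subsection{A limiting kernel}
Choose $\ell>0$ with $\Psi(\ell)=1$. By (\ref{eq:doubling}) and
(\ref{eq:Psibulk}), $\eta/\ell$ is bounded, and we may assume
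$\eta/\ell\to\eta_0$. Since $\Psi(t\ell)\geq t$ for $t\geq1$, (\ref{eq:Kl})
and Proposition \ref{pro:contours} give $\cR_1(x)\leq C\ell$. By hypothesis
$\cR_1(x)/|\varrho|$ has a positive limit. So we may assume
$\varrho/\ell\to\lambda\in\R$.

\begin{lemma}\label{le:far}
We have $\re\zeta/\ell\to+\infty$.
\end{lemma}
\begin{proof}
The limiting one-point function is positive on $\R$, while $\cR_1$ vanishes
on the negative axis. Hence $x|\varrho|\to\infty$, and so $x\ell\to\infty$.
Expanding the numerators in $N=\sum|b_j-\zeta|^2/|b_j-\zeta|^2$ and using
(\ref{eq:sums}), we get
\[
\sum_jp_jb_j=2x\re\zeta+N-M\leq2x\re\zeta .
\]
Thus $\re\zeta>0$. By Jensen's inequality,
$\sum p_j/(d+b_j)\geq x/(d+2|\zeta|)$. For $d\geq|\zeta|$,
(\ref{eq:Harnack}) and (\ref{eq:sector}) now give
$\Psi(d)\geq cd^2|G(id)|\geq cxd$. As $\Psi(\ell)=1$ and $x\ell\to\infty$,
eventually $\ell<|\zeta|$. Then
\[
(|\zeta|/\ell)^4\geq\Psi(|\zeta|)\geq cx|\zeta|\geq cx\ell\to\infty.
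\]
Since $\eta/\ell$ is bounded, the lemma follows.
\end{proof}

The equation $\Psi(\ell)=1$ gives $|S(i+i\eta/\ell)|\asymp1$. By
(\ref{eq:Harnack}) and Lemma \ref{le:far}, $|S(z)|\leq C/|\im z|$ on bounded
sets. We may assume that $S\to S_\infty$ locally uniformly off the real
axis. In $\C^+$ the limit satisfies
\begin{equation}\label{eq:Sinfty}
\im S_\infty\leq0,\qquad|S_\infty'|\leq|S_\infty|/\im z.
\end{equation}
Integrate (\ref{eq:S}) starting from $i\eta/\ell$, where $|E|=1$. Go first
to $i+i\eta/\ell$, then horizontally, then vertically. On the first segment
$|z^2+\eta^2/\ell^2|\leq(\im z)^2$, so on bounded sets we obtain
\[
\big|\log|E(z)|\big|\leq C\big(1+\big|\log|\im z|\big|\big).
\]
The only pole of $E$ tends to $-\infty$, and $\log|E|$ is subharmonic
elsewhere. So $E$ is locally bounded. We may assume that $E$ converges
locally uniformly to an entire function $E_\infty\not\equiv0$.

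\begin{lemma}\label{le:zerofree}
If $E_\infty$ has no zeros, then $S\to S_\infty$ locally uniformly on $\C$,
and $S_\infty(z)=A-Bz$ with $A\in\R$ and $B\geq0$.
\end{lemma}
\begin{proof}
In any fixed disc, $E$ eventually has no zeros, and so $S$ has no poles. By
(\ref{eq:S}), $S$ converges uniformly on large circles, and hence inside
them. The limit is entire, is real on $\R$, and satisfies
$\im S_\infty\leq0$ in $\C^+$. By the Nevanlinna representation it has the
stated form.
\end{proof}

By Lemma \ref{le:far}, the coordinate $|\zeta|(s+i\phi)/\ell$, viewed as a
function of the rescaled variable, tends locally uniformly to the identity.
By (b), we may assume that $\Gamma_\ell$ and $\Theta_\ell$ converge locally
to contours $\Gamma_\infty$ and $\Theta_\infty$. Here $\Theta_\infty$ is a
graph over $i\R$ with Lipschitz constant $\frac1{100}$. The contour
$\Gamma_\infty$ consists of a graph over $\R$ through $i\eta_0$, together
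with its conjugate. This graph has Lipschitz constant $\frac23$ and
satisfies $\im z\geq c|z-i\eta_0|$.

For $t\geq1$, (\ref{eq:doubling}) gives
$\Psi(t\ell)\geq t^2/(1+t\ell/|\zeta|)$. So by (a),
\begin{equation}\label{eq:Gauss}
|E_\infty(z)|^{-1}\leq Ce^{-c|z|^2}\ \text{ on }\Gamma_\infty,\qquad
|E_\infty(w)|\leq Ce^{-c|w|^2}\ \text{ on }\Theta_\infty.
\end{equation}
We can now pass to the limit in (\ref{eq:Kl}) for fixed $u,v$. Parametrize
the arcs by length from $\pm i\eta/\ell$. Along a subsequence, the
parametrizations converge locally uniformly and their derivatives converge
weak-$*$ in $L^\infty$. The rest of the integrand converges in $L^1$, by
(a), (c), the last bound on $\Psi$ and dominated convergence. Thus
$K^\ell\to K_\infty$, where $K_\infty$ is given by (\ref{eq:Kl}) with the
limiting data. By (\ref{eq:Gauss}) it is entire, and
\begin{equation}\label{eq:rankone}
(\partial_u+\partial_v)K_\infty(u,v)=H_\infty(u)J_\infty(v),
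\end{equation}
where $H_\infty$ and $J_\infty$ are given by (\ref{eq:HJ}) with the limiting
data.

\begin{lemma}\label{le:unique}
Let $h$ be entire and $O(e^{-c|w|^2})$ on $\Theta_\infty$. If
$\int_{\Theta_\infty}h(w)e^{vw}dw=0$ for all $v$, then $h\equiv0$. Moreover,
neither $H_\infty$ nor $J_\infty$ vanishes identically.
\end{lemma}
\begin{proof}
Let $\Xi$ be either limiting contour. Suppose that $h$ is analytic near
$\Xi$, that $|h|\leq Ce^{-c|z|^2}$ on $\Xi$, and that
$\int_\Xi he^{uz}dz\equiv0$. Since
$(e^{u(z-w)}-1)/(z-w)=\int_0^ue^{t(z-w)}dt$, the Cauchy transform of $h$
satisfies
\[
\widehat h(w)=\frac1{2\pi i}\int_\Xi\frac{h(z)}{z-w}dz
=\frac1{2\pi i}\int_\Xi\frac{h(z)e^{u(z-w)}}{z-w}dz
\]
for every $u\in\C$. The choice $u=c\overline w$ gives
\begin{equation}\label{eq:Cauchy}
|\widehat h(w)|\leq Ce^{-c|w|^2/2}/\operatorname{dist}(w,\Xi).
\end{equation}
By the Phragm\'en--Lindel\"of principle, an analytic function with Gaussian
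decay in a sector of opening greater than $\pi/2$ is zero.

For $\Xi=\Theta_\infty$, it follows that $\widehat h=0$ on both sides of
$\Xi$. Its jump $h$ is then zero. Taking $h=E_\infty$, we conclude that
$J_\infty\not\equiv0$.

Suppose that $H_\infty\equiv0$, and take $\Xi=\Gamma_\infty$ and
$h=1/E_\infty$. Then $\widehat h=0$ above the upper graph and below the
lower one. By the jump relation, $\widehat hE_\infty\equiv\pm1$ in each
component of the region between the graphs. This region contains $\R$,
except for the point $0$ when $\eta_0=0$, and in that case
$|E_\infty(0)|=1$. By Hurwitz's theorem $E_\infty$ has no zeros off $\R$. So
it has no zeros at all. Also, by (\ref{eq:Cauchy}), $|E_\infty(w)|\to\infty$
as $w\to+\infty$ and as $w\to-\infty$. But Lemma \ref{le:zerofree} gives
$E_\infty'/E_\infty=(w^2+\eta_0^2)(A-Bw)$ with $B\geq0$, which makes this
impossible.
\end{proof}

\subsection{Identification of the limit}
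By (\ref{eq:rankone}) and Lemma \ref{le:unique}, the function
$K_\infty(u,u)$ is not constant.

\begin{proof}[Proof of Theorem \ref{thm:bulk}, part 3]
The hypothesis gives $K_\infty(u,u)=\lambda$ for all real $u$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}, part 2]
Here $\eta_0=0$. By hypothesis, $K_\infty$ has the same determinants of
orders $1,2,3$ as $Q(u,v)=|\lambda|K_{\Ai}(\lambda u,\lambda v)$. Since
$K_\infty(u,u)$ is not constant, $\lambda\neq0$.

We first show that the two kernels are conjugate; compare \cite{St}. We work
with real $u,v$ near $0$, where $Q>0$. Orders $1$ and $2$ give
$K_\infty(u,v)K_\infty(v,u)=Q(u,v)^2$. Put $Z=Q(u,v)Q(v,0)Q(0,u)$. The
cyclic product $K_\infty(u,v)K_\infty(v,0)K_\infty(0,u)$ and its reverse
have product $Z^2$, and by order $3$ they have sum $2Z$. So both equal $Z$.
Hence
\[
K_\infty(u,v)=\frac{h(u)}{h(v)}Q(u,v),\qquad
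h(u)=\frac{K_\infty(u,0)}{Q(u,0)}.
\]
Let $k=h'/h$. Since $(\partial_u+\partial_v)K_{\Ai}=-\Ai(u)\Ai(v)$,
(\ref{eq:rankone}) becomes
\[
\frac{H_\infty(u)}{h(u)}\,J_\infty(v)h(v)
=-\lambda|\lambda|\Ai(\lambda u)\Ai(\lambda v)+(k(u)-k(v))Q(u,v).
\]
The symmetric part of the right side has rank one. If $H_\infty/h$ and
$J_\infty h$ were linearly independent, the symmetric part of the left side
would have rank two. So both functions are multiples of
$\Ai(\lambda\,\cdot)$. The antisymmetric part then vanishes, and $k$ is
constant.

Thus $J_\infty(v)$ is a multiple of $e^{-kv}\Ai(\lambda v)$, near $0$ and
hence on $\C$. It satisfies $(\partial_v+k)^2J_\infty=\lambda^3vJ_\infty$.
Integration by parts gives
\[
\int_{\Theta_\infty}\big((w+k)^2E_\infty(w)+\lambda^3E_\infty'(w)\big)
e^{vw}dw=0 .
\]
The bracket has Gaussian decay on $\Theta_\infty$, because
$E_\infty'=w^2S_\infty E_\infty$ and $S_\infty$ grows at most polynomially
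there by (\ref{eq:Sinfty}). By Lemma \ref{le:unique} the bracket is zero. So
$E_\infty$ has no zeros, and $w^2S_\infty=-(w+k)^2/\lambda^3$. By Lemma
\ref{le:zerofree}, $k=0$ and $S\to-\lambda^{-3}$ locally uniformly on $\C$.

At the present scale, (\ref{eq:Sedge}) reads
\[
S(z)=-\frac{(\sigma\ell)^3}{1+\alpha_0\sigma\ell z}
\sum_j\frac{\tau_j}{1-\alpha_j\sigma\ell z}.
\]
Setting $z=0$ gives $\sigma\ell\to1/\lambda$. The pole and the zeros of $E$
leave every compact set, so $\max_{0\leq j\leq N}|\alpha_j|\to0$. Then
$S'(0)\to0$ gives $\kappa\to0$. Finally, the numbers
$\tau_j\alpha_j=b_j/(\zeta\sigma^4(b_j-\zeta)^4)$ all have the same sign.
Hence $\sum|\tau_j|\alpha_j^2\leq|\kappa|\max|\alpha_j|\to0$, and $L\to0$.
\end{proof}

\section{Distribution of the largest eigenvalue}
Let $\zeta\in(0,b_1)$ and $\ell=1/\sigma$. All the $\alpha_j$ and $\tau_j$
are now positive, and $\alpha_1\geq\alpha_2\geq\cdots$. Put
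$\delta=\max(\alpha_0,\alpha_1)$. From (\ref{eq:alphas}) and (\ref{eq:L}),
\begin{equation}\label{eq:delta}
\alpha_0\leq M^{-1/3},\qquad\alpha_j\leq j^{-1/3},\qquad
\delta^5\leq L\leq3\delta^2 .
\end{equation}
The sign of $E$ does not affect the kernel, so we take $E(0)=1$. Let
$e_2(z)=(1-z)e^{z+z^2/2}$. By (\ref{eq:alphas}) and
$x/\sigma=M\alpha_0+\sum\alpha_j$,
\begin{equation}\label{eq:product}
E(z)=e_2(-\alpha_0z)^{-M}\prod_je_2(\alpha_jz).
\end{equation}
Here we can use straight contours. Indeed,
\[
\frac d{dr}\log|e_2(re^{i\psi})|
=-r^2\,\frac{\cos3\psi-r\cos2\psi}{|1-re^{i\psi}|^2},
\]
and $\cos2\psi=0$ for $\psi=\pm\pi/4,\pm3\pi/4$. Integrating, and summing
with the help of (\ref{eq:alphas}), we get
\begin{equation}\label{eq:rays}
\max\big(|E(z)|^{-1},|E(-z)|\big)\leq
\exp\Big(-\frac{|z|^3}{5(1+\delta|z|)^2}\Big),\qquad\arg z=\pm\frac\pi4 .
\end{equation}
The zeros of $E$ lie in $[1,\infty)$ and its pole lies in $(-\infty,-1]$.
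Opening the contours in Proposition \ref{pro:kernel} gives, for
$x+\sigma u>0$ and $x+\sigma v>0$,
\begin{equation}\label{eq:Ktop}
K^\ell(u,v)=\frac1{(2\pi i)^2}\int_{\mathcal C}dz\int_{-\mathcal C}dw\,
\frac{E(w)}{E(z)}\frac{e^{vw-uz}}{z-w}.
\end{equation}
Moreover $\mathbb P(y_1\leq x+\sigma s)=\det(I-K^\ell)_{L^2(s,\infty)}$ for
$x+\sigma s>0$. Determinants of this kind are understood as Fredholm series.

\subsection{The rate of convergence}
\begin{proof}[Proof of Theorem \ref{thm:TW}, part 1]
In the disc $|z|\leq\frac34$, which contains the vertical parts of
$\pm\mathcal C$, all denominators in (\ref{eq:Sedge}) have modulus at least
$\frac14$. So $\log E$ is bounded there, and (\ref{eq:Fedge}) holds there
too. By (\ref{eq:rays}), $|K^\ell(u,v)|\leq Ce^{-(u+v)/2}$ for $u,v\geq0$.
Hadamard's inequality gives $\mathbb P(y_1>x+\sigma s)\leq Ce^{-s}$ for
$s\geq0$. The same bound holds for $1-TW(s)$. This proves the claim when $L$
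is bounded below.

Now let $L$ be small in terms of $s_0$, and let $T=L^{-1/8}$. As in Section
\ref{se:edge}, $x+\sigma s_0>0$. By (\ref{eq:delta}), $\delta\leq1/T$. So
the right side of (\ref{eq:rays}) is at most $e^{-T^2|z|/20}$ for
$|z|\geq T$. For $|z|,|w|\leq T$ we use (\ref{eq:ratio}). Since
$|e^{-uz}|\leq e^{-u/2+|s_0||z|}$ for $z\in\mathcal C$ and $u\geq s_0$, we
obtain
\[
K^\ell=K_{\Ai}+\mu K_1+LK_2,
\]
where $K_{\Ai}$, $K_1$ and $K_2$ are all $O(e^{-(u+v)/2})$ for
$u,v\geq s_0$. By Hadamard's inequality, the entire function
\[
D(p,q)=\det(I-K_{\Ai}-pK_1-qK_2)_{L^2(s,\infty)}-1
\]
is $O(e^{-s})$ for $|p|,|q|\leq2$. By (\ref{eq:even}), $D(p,0)$ is even in
$p$. Cauchy's estimates give $|D(\mu,L)-D(0,0)|\leq C(\mu^2+L)e^{-s}$. The
claim follows from $\mu^2\leq2L$ and (\ref{eq:delta}).
\end{proof}

\subsection{The criterion for the Tracy--Widom law}
\begin{proof}[Proof of Theorem \ref{thm:TW}, part 2]
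Sufficiency follows from part 1. Suppose that $(y_1-A)/B$ converges to $TW$
but (\ref{eq:Feller}) fails. Put $\alpha_j=0$ for $j>N$. Pass to a
subsequence on which $\alpha_j\to\beta_j$ for each $j\geq1$, with
$\beta_1>0$. We have $\alpha_0\to0$ and $\log e_2(z)=-z^3/3+O(z^4)$. So
(\ref{eq:alphas}), (\ref{eq:delta}) and (\ref{eq:product}) show that,
locally uniformly,
\[
E(z)\to E_*(z)=e^{-\gamma z^3/3}\prod_je_2(\beta_jz),\qquad
\gamma=1-\sum_j\beta_j^3\geq0 .
\]
The function $E_*$ satisfies (\ref{eq:rays}) with $\delta=1$. By dominated
convergence, for $s\geq0$,
\[
\mathbb P(y_1>x+\sigma s)\to\mathcal T(s)=1-\det(I-K_*)_{L^2(s,\infty)}.
\]
Here $K_*(u,v)=\int_0^\infty H_*(u+r)J_*(v+r)dr$, with
\[
H_*(u)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{-uz}}{E_*(z)}dz,\qquad
J_*(v)=\frac1{2\pi i}\int_{-\mathcal C}e^{vw}E_*(w)dw.
\]
Deformed Airy kernels of this type appear in \cite{BBP,BP,Di}. We shall show
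that $\mathcal T$ is not the tail of any affine image of $TW$.

\emph{Step 1: asymptotics of $H_*$ and $J_*$.} Let $k\geq1$ be the number of
$j$ with $\beta_j=\beta_1$. Moving the vertical part of $\mathcal C$ just
past the pole $1/\beta_1$ gives
\begin{equation}\label{eq:Hstar}
H_*(u)\sim c_1u^{k-1}e^{-u/\beta_1},\qquad u\to+\infty,\quad c_1\neq0.
\end{equation}
Let $\varphi(t)=\log E_*(-t)$ for $\re t\geq0$. Then
$\varphi(0)=\varphi'(0)=\varphi''(0)=0$, and
\[
\varphi'(t)=\gamma t^2+\sum_j\frac{\beta_j^3t^2}{1+\beta_jt},\qquad
\varphi'''(t)=2\gamma+\sum_j\frac{2\beta_j^3}{(1+\beta_jt)^3}.
\]
So on $(0,\infty)$ the function $\varphi''$ is positive, increasing and
concave, and $\varphi''(t)\leq2t$. For $t>0$ and real $y$,
\begin{gather}
|\varphi'''(t+iy)|\leq\varphi'''(t)\leq\varphi''(t)/t,\label{eq:third}\\
\frac{\partial\re\varphi(t+iy)}{\partial(y^2)}
=-\gamma t+\sum_j\frac{\beta_j^2}2
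\Big(\frac1{(1+\beta_jt)^2+\beta_j^2y^2}-1\Big)
\leq-\frac{\varphi''(t)}2.\label{eq:vertical}
\end{gather}
By (\ref{eq:vertical}), the integral of $e^{vw}E_*(w)$ along the line
$\re w=-t$ does not depend on $t>0$. Move the vertical part of $-\mathcal C$
onto this line. By (\ref{eq:rays}) and (\ref{eq:vertical}), the two
integrals differ by $O(e^{-vt})$ as $t\to\infty$. So for $v>0$, $J_*(v)$ may
be computed on any such line.

Choose $t=t(v)$ with $\varphi'(t)=v$, and let $\varphi^*(v)=tv-\varphi(t)$
be the Legendre transform. For large $v$ we have $\sqrt v\leq t\leq Cv$.
Substitute $y=y'/\sqrt{\varphi''(t)}$ in the integral. The cubic remainder
tends to $0$ by (\ref{eq:third}), and (\ref{eq:vertical}) supplies a
Gaussian majorant. Hence
\begin{equation}\label{eq:Jstar}
J_*(v)\sim\big(2\pi\varphi''(t(v))\big)^{-1/2}e^{-\varphi^*(v)},\qquad
v\to+\infty.
\end{equation}

\emph{Step 2: asymptotics of $\mathcal T$.} Let $s$ be large and $t=t(s)$.
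The first derivative of $\varphi^*$ at $s$ is $t$, and its second derivative
$1/\varphi''$ is positive and bounded. By (\ref{eq:Hstar}) and
(\ref{eq:Jstar}), for $r\geq0$,
\[
0<\frac{H_*(s+r)}{H_*(s)}\leq C,\qquad
0<\frac{J_*(s+r)}{J_*(s)}\leq Ce^{-tr},
\]
with lower bounds of the same form for $r\leq1$. Put
$\varepsilon=|H_*(s)|J_*(s)/t^2$, which tends to $0$. The first term of the
Fredholm series of $\mathcal T(s)$ is $\int_0^\infty rH_*(s+r)J_*(s+r)dr$,
and its modulus is $\asymp\varepsilon$. Also
$|K_*(s+r,s+r')|\leq C\varepsilon te^{-tr'}$ for $r,r'\geq0$. By Hadamard's
inequality the other terms sum to $O(\varepsilon^2)$. Therefore
\begin{equation}\label{eq:tail}
\mathcal T(s)\asymp s^{k-1}t^{-2}\varphi''(t)^{-1/2}
e^{-s/\beta_1-\varphi^*(s)}.
\end{equation}

\emph{Step 3: comparison with $TW$.} By assumption,
$\mathbb P(y_1\leq x+\sigma s)-TW((\sigma s+x-A)/B)\to0$ uniformly in $s$.
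By (\ref{eq:tail}) there are $s_1<s_2$ with
$1>\mathcal T(s_1)>\mathcal T(s_2)>0$. Since $TW$ is continuous and strictly
increasing, it follows that $\sigma/B\to p>0$ and $(x-A)/B\to q\in\R$. Using
the standard tail estimate $1-TW(s)\asymp s^{-3/2}e^{-\frac43s^{3/2}}$, we
get
\begin{equation}\label{eq:tail2}
\mathcal T(s)=1-TW(ps+q)\asymp s^{-3/2}e^{-\frac43(ps+q)^{3/2}}.
\end{equation}
Comparing with (\ref{eq:tail}) gives $\varphi^*(s)\asymp s^{3/2}$. Now
$\varphi'(t)/t^2\to\gamma$. If $\gamma$ were $0$, then $t(s)/\sqrt s$, and
with it $\varphi^*(s)/s^{3/2}$, would tend to infinity. So $\gamma>0$, and
$t\asymp\varphi''(t)\asymp\sqrt s$. A second comparison of (\ref{eq:tail})
and (\ref{eq:tail2}) gives
\[
\varphi^*(s)=\psi(s)+\Big(k-\frac34\Big)\log s+O(1),\qquad
\psi(s)=\frac43(ps+q)^{3/2}-\frac s{\beta_1}.
\]
For large $t$, the Legendre transform of $\psi$ is a cubic polynomial
$\Pi(t)$. The maxima of $ts-\varphi^*(s)$ and $ts-\psi(s)$ are both attained
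at points $s\asymp t^2$. Hence
\[
\varphi(t)=\Pi(t)-\Big(2k-\frac32\Big)\log t+O(1).
\]
Fourth differences of $\Pi$ vanish. So as $t\to\infty$,
\[
\varphi(4t)-4\varphi(3t)+6\varphi(2t)-4\varphi(t)+\varphi(0)
=\Big(2k-\frac32\Big)\log t+O(1)\to+\infty .
\]
But $\varphi^{(4)}\leq0$ on $[0,\infty)$, so the left side is never
positive. This contradiction completes the proof.
\end{proof}

\section{Conclusions}
The sine and Airy limits of \cite{Mo1} hold for every sequence of complex
Wishart ensembles with $\Lambda\to\infty$ or $L\to0$ respectively, with
error bounds that involve the ensemble only through these two numbers. For
$M\geq N$ neither condition can be weakened. As $M\to\infty$, condition
(\ref{eq:Feller}) describes all the covariance matrices whose largest sample
eigenvalue has Tracy--Widom fluctuations.

Some questions remain. The converse statements in Theorems \ref{thm:bulk}
and \ref{thm:edge} are proved only for $M\geq N$, an assumption used only in
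Lemma \ref{le:far}. We have proved a matching lower bound for the error in
the bulk, but not at the edges. Finally, our arguments rest on Proposition
\ref{pro:kernel}, and they do not cover real or non-Gaussian entries.

\end{document}
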